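\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,xcolor}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\fp{\mathbb F_{\geqslant0}}
\def\fpp{\mathbb F_{>0}}
\def\Pn{\mathcal P_n}
\def\eps{\varepsilon}
\def\ol{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\mydef}[1]{{\color{blue}\textit{#1}}}

\title{A one-box proof of monotonicity for generalized\\ binomial coefficients and Jack positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sahi showed that the binomial coefficients of Jack polynomials increase with the upper partition, and thereby characterized containment of partitions by Schur positivity and by Jack positivity.
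Their proof uses the binomial theorem of Okounkov--Olshanski and Okounkov's tableau formula for interpolation polynomials.
We give a proof that needs neither.
It is a three-line induction, based on the fact that adding a box to one row lowers the weight of removing a box from any other row.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Schur polynomials $s_\lambda(x)$ in $x=(x_1,\dots,x_n)$ are the characters of the irreducible polynomial representations of $GL_n$.
A linear combination of them with non-negative coefficients is said to be \mydef{Schur positive}.

The \mydef{Jack polynomials} $P_\lambda(x;\tau)$ have coefficients in $\F=\Q(\tau)$, and $P_\lambda(x;1)=s_\lambda(x)$; see \cite{St89,Mac15}.
For them, the role of the non-negative numbers is played by the cone
\[
\fp=\{\,f/g \mid f,g\in\Z_{\geq0}[\tau],\ g\neq0\,\}.
\]
A linear combination of Jack polynomials with coefficients in $\fp$ is said to be \mydef{Jack positive}.
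Throughout, we put $\bm1=(1,\dots,1)$ and $\Omega_\lambda(x)=P_\lambda(x;\tau)/P_\lambda(\bm1;\tau)$.

\subsection{Symmetric function inequalities}
The purpose of this note is to give a simpler proof of the following theorem of Chen and Sahi \cite{CS25,CS24}.

\begin{thm}[Chen--Sahi]\label{thm:1}
For partitions $\lambda,\mu$ with at most $n$ parts, these three conditions are equivalent:
\begin{enumerate}
\item $\lambda_i\geq\mu_i$ for every $i$.
\item $\dfrac{s_\lambda(x+\bm1)}{s_\lambda(\bm1)}-\dfrac{s_\mu(x+\bm1)}{s_\mu(\bm1)}$ is Schur positive.
\item $\Omega_\lambda(x+\bm1)-\Omega_\mu(x+\bm1)$ is Jack positive.
\end{enumerate}
\end{thm}

\begin{example}
For $n=2$, the difference $\Omega_{(3,1)}(x+\bm1)-\Omega_{(2,1)}(x+\bm1)$ equals
\[
\Omega_{(3,1)}+\tfrac{2\tau+2}{\tau+2}\,\Omega_{(3)}+\tfrac{\tau+4}{\tau+2}\,\Omega_{(2,1)}
+\tfrac{3\tau+2}{\tau+1}\,\Omega_{(2)}+\tfrac{1}{\tau+1}\,\Omega_{(1,1)}+\Omega_{(1)}.
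\]
\end{example}

Theorem~\ref{thm:1} has two well-known companions, in which one asks only that a difference of normalized Schur polynomials take non-negative values.
On $[0,\infty)^n$, for partitions of equal size, this detects the dominance order, by Cuttler--Greene--Skandera and Sra \cite{CGS11,Sra16}.
On $[1,\infty)^n$ it detects weak dominance, by Khare--Tao \cite{KT21}.

\subsection{Binomial formulas}
Following Lascoux \cite{Lascoux} in the Schur case, and Lassalle and Kaneko \cite{Las90,Kan93} in general, define the \mydef{generalized binomial coefficients} by
\begin{equation}\label{eqn:binomial}
\Omega_\lambda(x+\bm1)=\sum_\nu\binom{\lambda}{\nu}_\tau\Omega_\nu(x).
\end{equation}
Write $\lambda\supseteq\mu$ for condition (1) above.
The substance of Theorem~\ref{thm:1} is the next statement, also from \cite{CS25,CS24}.

\begin{thm}[Chen--Sahi]\label{thm:2}
For each partition $\nu$ and each pair $\lambda\supseteq\mu$, the difference $\binom{\lambda}{\nu}_\tau-\binom{\mu}{\nu}_\tau$ belongs to $\fp$.
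\end{thm}

The proof by Chen and Sahi goes through the interpolation Jack polynomials of Knop and Sahi \cite{KS96}.
The Okounkov--Olshanski theorem \cite{OO97} identifies $\binom{\lambda}{\nu}_\tau$ with a value of such a polynomial.
Okounkov's formula \cite{Oko98} expands that value over reverse tableaux, and the terms are then compared one tableau at a time.
The monotonicity of shifted Schur polynomials in \cite[Lemma~4.1]{LSZ26} is also obtained from a tableau formula.
The method of Chen and Sahi covers the Macdonald and type $BC$ families as well \cite{CS24}; we do not treat those.

We work with \eqref{eqn:binomial} directly, and use no interpolation polynomials or tableaux.
The only results we quote are textbook properties of $P_\lambda$, chiefly its differential equation and the Pieri rule.
They give a known recursion for $\binom{\lambda}{\nu}_\tau$, whose weights $a_j(\lambda)$ are explicit products with sum $|\lambda|$.
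Adding a box in row $i\neq j$ changes a single factor of $a_j(\lambda)$, and makes it smaller.
Theorem~\ref{thm:2} then follows by induction on $|\lambda|$.

The recursion is that of Sahi \cite[Theorem~2]{Sahi11}, who used it to prove $\binom{\lambda}{\nu}_\tau\in\fp$; we include a derivation.
Comparing transition rates in order to preserve a partial order is the standard idea behind attractive Markov chains \cite{Liggett}.
On the Young graph ($\tau=1$), Bufetov and Gorin \cite{BG15} prove stochastic monotonicity for the dominance order.
Li \cite[Section~4]{Li26} compares the same weights at $\tau=1$ factor by factor, for a different relation, in a study of longest increasing subsequences.
What appears to be new here is the deduction of Theorem~\ref{thm:2} from a comparison of this kind.

\section{Background}\label{sec:background}
\subsection{Partitions}
Fix $n\geq1$, and let $\Pn$ consist of the integer vectors $\lambda$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$.
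Put $|\lambda|=\sum_i\lambda_i$ and $\lambda_{n+1}=0$, and let $\lambda'$ be the conjugate partition.
Let $\eps_1,\dots,\eps_n$ be the unit vectors of $\Z^n$.
We use the \mydef{shifted parts} and the set of \mydef{removable rows},
\[
\ol\lambda_j=\lambda_j+(n-j)\tau,\qquad
R(\lambda)=\{\,j\mid\lambda-\eps_j\in\Pn\,\}=\{\,j\mid\lambda_j>\lambda_{j+1}\,\}.
\]
If $\lambda\supseteq\mu$, one can pass from $\mu$ to $\lambda$ inside $\Pn$ one box at a time, by always enlarging the first row that is too short.

\subsection{Symmetric polynomials}
Let $m_\lambda$ and $e_r$ denote the monomial and elementary symmetric polynomials.
With $\partial_i=\partial/\partial x_i$, set
\[
D=\sum_i\partial_i,\qquad E=\sum_i x_i\partial_i,\qquad
L=\frac12\sum_i x_i^2\partial_i^2+\tau\sum_{i\neq k}\frac{x_i^2}{x_i-x_k}\,\partial_i .
\]
The $P_\lambda$ with $\lambda\in\Pn$ form a basis of the symmetric polynomials over $\F$.
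Each is homogeneous of degree $|\lambda|$, and equals $m_\lambda$ plus terms $m_\kappa$ with $\kappa$ lower in dominance order.

The following facts can be found in \cite{St89} and \cite[Sections VI.4, VI.6, VI.10]{Mac15}, where $\alpha=1/\tau$.
For (3) in the present normalization, see also \cite[Corollary~5.2]{Shi20}.

\begin{prop}\label{prop:jack}
Let $\lambda\in\Pn$.
\begin{enumerate}
\item $LP_\lambda=c(\lambda)P_\lambda$, where $c(\lambda)=\sum_i\bigl(\binom{\lambda_i}{2}+(n-i)\tau\lambda_i\bigr)$.
\item $P_{(1^r)}=e_r$ and $P_{\lambda+\bm1}=e_nP_\lambda$.
\item (Pieri rule for $e_{n-1}$.) Summing over those $j$ for which $\lambda+\bm1-\eps_j\in\Pn$,
\[
e_{n-1}\Omega_\lambda=\sum_j\ \prod_{k\neq j}\Bigl(1-\frac{\tau}{\ol\lambda_j-\ol\lambda_k}\Bigr)\ \Omega_{\lambda+\bm1-\eps_j}.
\]
\item $\displaystyle P_\lambda(\bm1;\tau)=\prod_{i=1}^n\prod_{j=1}^{\lambda_i}\frac{(n-i+1)\tau+j-1}{(\lambda'_j-i+1)\tau+\lambda_i-j}$.
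\item The coefficients of $P_\lambda$ have no poles for $\tau\in[0,\infty]$. At $\tau=0,1,\infty$, the polynomial $P_\lambda$ becomes $m_\lambda$, $s_\lambda$, $e_{\lambda'}$, respectively.
\end{enumerate}
\end{prop}

\subsection{Binomial formulas and the one-box recursion}
For $\lambda\in\Pn$ and $1\leq j\leq n$, define the \mydef{weight}
\begin{equation}\label{eqn:a}
a_j(\lambda)=\ol\lambda_j\prod_{k\neq j}\Bigl(1-\frac{\tau}{\ol\lambda_j-\ol\lambda_k}\Bigr).
\end{equation}
It vanishes when $j\notin R(\lambda)$, because then either $j<n$ and $\ol\lambda_j-\ol\lambda_{j+1}=\tau$, or $j=n$ and $\ol\lambda_n=0$.

The next formula goes back to Lassalle and Kaneko \cite{Las90,Kan93}; see \cite[(1.2)]{Shi20} for this form.
We deduce it from the Pieri rule by the usual device of commuting with $L$.

\begin{prop}\label{prop:lower}
We have $D\Omega_\lambda=\sum_{j\in R(\lambda)}a_j(\lambda)\,\Omega_{\lambda-\eps_j}$.
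\end{prop}
\begin{proof}
Let $g=e_{n-1}=\sum_k e_n/x_k$.
Then $x_i\partial_ig=g-e_n/x_i$, and $Lg=\binom n2\tau g$ by Proposition~\ref{prop:jack}(1,2).
By the product rule,
\[
L(gf)=g\,Lf+f\,Lg+\sum_i x_i^2(\partial_ig)(\partial_if)
=g\,\bigl(L+\tbinom n2\tau+E\bigr)f-e_nDf .
\]
Take $f=\Omega_\lambda$. Since $\binom n2\tau+|\lambda|=\sum_k\ol\lambda_k$, we get
\[
e_nD\Omega_\lambda=\Bigl(c(\lambda)+\sum_k\ol\lambda_k-L\Bigr)(g\,\Omega_\lambda).
\]
Now expand $g\,\Omega_\lambda$ by the Pieri rule.
As $c(\lambda+\bm1-\eps_j)=c(\lambda)+\sum_{k\neq j}\ol\lambda_k$, the operator in parentheses multiplies the $j$th term by $\ol\lambda_j$.
The coefficient of that term becomes $a_j(\lambda)$, so only the terms with $j\in R(\lambda)$ remain.
For these, $\Omega_{\lambda+\bm1-\eps_j}=e_n\Omega_{\lambda-\eps_j}$, and we cancel $e_n$.
\end{proof}

\begin{cor}\label{cor:rec}
Fix $\nu\in\Pn$ and write $b(\lambda)=\binom\lambda\nu_\tau$. Then $b(\lambda)=\delta_{\lambda\nu}$ if $|\lambda|\leq|\nu|$, and for all $\lambda\in\Pn$,
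\begin{equation}\label{eqn:rec}
(|\lambda|-|\nu|)\,b(\lambda)=\sum_{j\in R(\lambda)}a_j(\lambda)\,b(\lambda-\eps_j),
\qquad
|\lambda|=\sum_{j\in R(\lambda)}a_j(\lambda).
\end{equation}
Moreover, $b(\lambda)=0$ unless $\lambda\supseteq\nu$.
\end{cor}
\begin{proof}
The first claim holds because $\Omega_\lambda(x+\bm1)$ is $\Omega_\lambda(x)$ plus terms of smaller degree.
Writing $x_i=(x_i+1)-1$ in $E$ gives
\[
E\bigl(\Omega_\lambda(x+\bm1)\bigr)=|\lambda|\,\Omega_\lambda(x+\bm1)-(D\Omega_\lambda)(x+\bm1).
\]
Insert Proposition~\ref{prop:lower}.
The coefficient of $\Omega_\nu(x)$ gives the first identity in \eqref{eqn:rec}, and the value at $x=0$ gives the second.
The last claim follows by induction on $|\lambda|$, since $\lambda\not\supseteq\nu$ implies $\lambda-\eps_j\not\supseteq\nu$.
\end{proof}

\subsection{Positivity}
Let $\fpp=\fp\setminus\{0\}$.
The set $\fp$ is closed under sums, products, and division by elements of $\fpp$.
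Its members are non-negative on $(0,\infty)$, so $-1\notin\fp$.
For $f,g\in\F$ we write $f\geq g$ when $f-g\in\fp$.
Such inequalities can be chained, added, and multiplied by elements of $\fp$.

By Proposition~\ref{prop:jack}(4), $P_\nu(\bm1;\tau)\in\fpp$.
Jack positivity may therefore be tested in the basis $(\Omega_\nu)$.

\section{Proof of Theorem \ref{thm:2}}\label{sec:mono}
We first compare the weights of two partitions that differ by one box.

\begin{lem}\label{lem:compare}
All weights $a_j(\lambda)$ lie in $\fp$. If $\lambda,\mu\in\Pn$ and $\lambda=\mu+\eps_i$, then $a_j(\mu)\geq a_j(\lambda)$ for all $j\neq i$.
\end{lem}
\begin{proof}
The element $\ol\lambda_j-\ol\lambda_k=\lambda_j-\lambda_k+(k-j)\tau$ is $\geq\tau$ if $k>j$, and is $\leq-\tau$ if $k<j$.
Hence every factor in \eqref{eqn:a} lies in $\fp$.

For $j\neq i$, the products $a_j(\mu)$ and $a_j(\lambda)$ differ only in the factor with $k=i$.
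Put $d=\ol\mu_j-\ol\mu_i$, so that $d-1=\ol\lambda_j-\ol\lambda_i$.
These two elements both lie in $\fpp$ if $i>j$, and both lie in $-\fpp$ if $i<j$. Thus
\[
\Bigl(1-\frac\tau d\Bigr)-\Bigl(1-\frac\tau{d-1}\Bigr)=\frac{\tau}{d(d-1)}\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $\nu$, and let $b$ be as in Corollary~\ref{cor:rec}.
It suffices to prove $b(\lambda)\geq b(\mu)$ when $\lambda=\mu+\eps_i$, and we do so by induction on $|\lambda|$.
If $|\lambda|\leq|\nu|$, then $b(\mu)=0$ and $b(\lambda)\in\{0,1\}$. So assume $|\lambda|>|\nu|$.

Let $J=R(\lambda)\setminus\{i\}$.
For $j\in J$ we have $\mu_j=\lambda_j>\lambda_{j+1}\geq\mu_{j+1}$, so $J\subseteq R(\mu)$.
The induction hypothesis gives
\begin{equation}\label{eqn:IH}
b(\lambda-\eps_j)\geq b(\mu-\eps_j)\quad(j\in J),\qquad
b(\mu)\geq b(\mu-\eps_j)\quad(j\in R(\mu)).
\end{equation}
Therefore
\begin{align*}
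(|\lambda|-|\nu|)\bigl(b(\lambda)-b(\mu)\bigr)
&=|\nu|\,b(\mu)-\sum_{j\in J}a_j(\lambda)\bigl(b(\mu)-b(\lambda-\eps_j)\bigr)\\
&\geq|\nu|\,b(\mu)-\sum_{j\in J}a_j(\lambda)\bigl(b(\mu)-b(\mu-\eps_j)\bigr)\\
&\geq|\nu|\,b(\mu)-\sum_{j\in R(\mu)}a_j(\mu)\bigl(b(\mu)-b(\mu-\eps_j)\bigr)=0.
\end{align*}
The first line is \eqref{eqn:rec} for $\lambda$; the term $j=i$ drops out because $\lambda-\eps_i=\mu$.
The second and third lines use Lemma~\ref{lem:compare} with the first and second halves of \eqref{eqn:IH}, respectively.
The final equality is \eqref{eqn:rec} for $\mu$.
Dividing by the positive integer $|\lambda|-|\nu|$ completes the induction.
\end{proof}

\begin{example}
Let $n=2$, $\mu=(2,1)$ and $\lambda=(3,1)$. Then
\[
a_2(\mu)-a_2(\lambda)=\frac{2\tau+1}{\tau+1}-\frac{2\tau+2}{\tau+2}=\frac{\tau}{(\tau+1)(\tau+2)}.
\]
Note the direction: enlarging the partition \emph{decreases} this weight.
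A termwise comparison of the two recursions thus fails, and it is the identity $\sum_ja_j(\lambda)=|\lambda|$ that lets the decrease work in our favor.
\end{example}

\begin{rem}
For Schur polynomials, even the Pieri rule is unnecessary.
The operator $D$ kills the Vandermonde determinant, so the bialternant formula gives $Ds_\lambda=\sum_{j\in R(\lambda)}(\lambda_j+n-j)s_{\lambda-\eps_j}$.
Weyl's product formula for $s_\lambda(\bm1)$ turns this into Proposition~\ref{prop:lower} at $\tau=1$, and the rest of the argument is unchanged.
\end{rem}

\section{Symmetric function inequalities}\label{sec:ineq}
We now deduce Theorem~\ref{thm:1}, together with its extension to all non-negative values of the parameter given in \cite{CS25}.
This last step is the same as in that paper.

Fix $\tau_0\in[0,\infty]$.
By Proposition~\ref{prop:jack}(4,5), $P_\lambda(\bm1;\tau_0)$ is a positive real number, so $\Omega_\lambda$ has a specialization $\Omega_\lambda(x;\tau_0)$.

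\begin{thm}[Chen--Sahi]\label{thm:3}
For $\lambda,\mu\in\Pn$, these three conditions are equivalent:
\begin{enumerate}
\item $\lambda\supseteq\mu$.
\item $\Omega_\lambda(x+\bm1)-\Omega_\mu(x+\bm1)$ is Jack positive.
\item $\Omega_\lambda(x+\bm1;\tau_0)-\Omega_\mu(x+\bm1;\tau_0)$ is a combination of the $P_\nu(x;\tau_0)$ with coefficients in $\R_{\geq0}$.
\end{enumerate}
\end{thm}
\begin{proof}
By \eqref{eqn:binomial}, the coefficient of $\Omega_\nu(x)$ in the difference in (2) is
\[
\gamma_\nu=\binom\lambda\nu_\tau-\binom\mu\nu_\tau.
\]
The transition matrix between $(\Omega_\nu)$ and $(m_\nu)$ is triangular, has no pole at $\tau_0$, and has diagonal entries that do not vanish there.
So $\gamma_\nu$ has no pole at $\tau_0$, and $\gamma_\nu(\tau_0)$ is the coefficient of $\Omega_\nu(x;\tau_0)$ in the difference in (3).

If (1) holds, then every $\gamma_\nu$ lies in $\fp$ by Theorem~\ref{thm:2}, which is (2).
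If (2) holds, then every $\gamma_\nu$ is non-negative on $(0,\infty)$, hence at $\tau_0$ by continuity, which is (3).
If (1) fails, then $\gamma_\mu=0-1=-1$ by Corollary~\ref{cor:rec}, so (3) fails.
\end{proof}

Theorem~\ref{thm:1} is the case $\tau_0=1$.
The values $\tau_0=0$ and $\tau_0=\infty$ give the corresponding statements for $m_\lambda$ and $e_{\lambda'}$, and $\tau_0=\frac12,2$ give those for zonal polynomials.

\end{document}
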